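\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\GI}{\mathsf{GI}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\title{Can We Recognize a Graph We've Seen Before in Polynomial Time?\\
Graph Isomorphism with Quasipolynomial Preprocessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

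\begin{document}
\maketitle

\begin{abstract}
Once a graph has been studied at length, how quickly can it be recognized under new vertex names? We show that polynomial time suffices. Any $k$ graphs on $n$ vertices can be preprocessed deterministically in time $k\cdot 2^{(\log n)^{O(1)}}$ so that, given a graph $H$, a zero-error algorithm finds an isomorphism from $H$ to one of them, or determines that there is none, in expected time $n^{O(1)}$. The same holds for strings under an arbitrary permutation group.

\textbf{(1)} In the Isomorphic-Priors model of Dorfman et al., \emph{every} problem therefore has polynomial query time after quasipolynomial preprocessing, with an exponent that depends neither on the problem nor on $k$. Their lower bounds rule out a data structure of polynomial size unless $\GI\in\mathsf{coMA}$.

\textbf{(2)} The same bounds hold for finding a nearest prior when the query differs from a prior in polylogarithmically many edges.

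The proof uses Babai's local certificates in a new way. We show that it suffices to evaluate them along one random line of test tuples, and that each can be abandoned after it has read a small part of the input. An elementary polynomial-time argument replaces the Design Lemma and the Split-or-Johnson routine.
\end{abstract}

\section{Introduction}

Can a stored answer be retrieved quickly when the same input comes back in disguise? For strings this is the dictionary problem. For graphs, whose vertices may be renamed, retrieval involves Graph Isomorphism ($\GI$), for which no polynomial-time algorithm is known. However, one of the two graphs to be compared is available long in advance. We ask whether all the superpolynomial work can be spent on that graph alone.

\paragraph{Model: Isomorphic Priors.}
Dorfman, D\"oring, Herold, Neuen, Spoerhase, Nanongkai, and Wu~\cite{priors} formalized this setting. An algorithm first preprocesses \emph{priors} $G_1,\dots,G_k$ together with their answers for a problem $\Pi$. It then receives a \emph{query} $H$. It has to solve $\Pi$ on $H$, but may decline if $H$ is isomorphic to no prior. Vertices and edges may carry attributes, which isomorphisms must preserve.

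They obtained polynomial query time for several problems, including constrained shortest paths, constrained spanning trees, and infinite-duration games. In each case they exhibit an efficiently computable invariant that determines the answer. For most of Karp's problems they proved that polynomial query time is incompatible with polynomial preprocessing unless $\GI\in\mathsf P$, and with polynomial space unless $\GI\in\mathsf{coMA}$.

\paragraph{Can Every Problem Have Polynomial Query Time?}
Two methods apply to all problems. One stores all $n!$ relabelings of each prior. The other solves an isomorphism problem at query time, either by Babai's quasipolynomial canonization~\cite{Babai16,Babai19} or by the recent $n^{O(\log n)}$-time test of Hajiaghayi and JafariRaviz~\cite{HJ}. The first needs exponential preprocessing, and the second has superpolynomial query time. To our knowledge, polynomial query time was not previously known even for a single prior and $2^{n^{o(1)}}$ preprocessing time.

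\subsection{Our Results}

\paragraph{Algorithmic Results.}
Our main theorem moves all superpolynomial work into the preprocessing phase while keeping that phase quasipolynomial. We assume that attributes have $O(\log n)$ bits. Longer attributes add only the cost of sorting and looking them up.

\begin{theorem}[Isomorphism Dictionary]\label{thm:main}
Given attributed graphs $G_1,\dots,G_k$ on $n$ vertices, a deterministic algorithm builds, in time $k\cdot2^{(\log n)^{O(1)}}$, a data structure for the following queries. Given $H$, return an index $i$ and an isomorphism from $H$ to $G_i$, or report that none exists. The query algorithm never errs, and on every $H$ its expected running time is $n^{O(1)}$.
\end{theorem}

All constants are absolute. Theorem~\ref{thm:string} gives the same bounds for the more general String Isomorphism problem.

\begin{corollary}[All Problems]\label{cor:all}
Every isomorphism-closed problem on attributed graphs can be solved in the Isomorphic-Priors model with $k\cdot2^{(\log n)^{O(1)}}$ preprocessing time and $n^{O(1)}$ expected query time, apart from the time to copy answers. Solutions supplied with the priors are transferred to the query graph along an isomorphism.
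\end{corollary}

This includes all the problems shown to be hard in~\cite{priors}, with formulas and set systems represented by incidence graphs. Thus the lower bounds of~\cite{priors} do not extend to quasipolynomial preprocessing. Conversely, they show that the space in Theorem~\ref{thm:main} cannot be made polynomial unless $\GI\in\mathsf{coMA}$. For clique detection, our query exponent is independent of the clique size. This does not contradict the clique hypothesis of~\cite{priors}, which also restricts preprocessing time.

\paragraph{Extensions.}
The randomness can be moved into the preprocessing phase. We can also handle queries that differ from a prior in a few edges, a setting proposed in~\cite{priors}. The \emph{edit distance} of two unattributed graphs is the least number of edge insertions and deletions that makes them isomorphic.

\begin{corollary}\label{cor:ext}
\begin{enumerate}[(a)]
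\item Theorem~\ref{thm:main} also holds with randomized preprocessing and a deterministic query algorithm of worst-case time $n^{O(1)}$. With probability at least $1-2^{-n}$, the data structure is correct on all queries simultaneously.
\item For every $d$, after $k\cdot n^{O(d)}\cdot2^{(\log n)^{O(1)}}$ preprocessing time, we can find a prior at minimum edit distance from $H$, with an optimal bijection, or report that all priors have distance more than $d$. The expected query time is $n^{O(1)}$, independently of $d$.
\end{enumerate}
\end{corollary}

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Sections~\ref{sec:open} and~\ref{sec:related} discuss open problems and earlier work. Section~\ref{sec:model} sets up the framework and states the results we cite. Section~\ref{sec:covers} is combinatorial, Section~\ref{sec:cert} contains the central argument about local certificates, and Section~\ref{sec:rec} assembles the data structure. The results above are deduced in Section~\ref{sec:conclusion}.

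\section{Overview}\label{sec:overview}

We view a graph as a string of length $N=n^2$ on which a permutation group $\Gamma$ acts. Following Luks~\cite{Luks}, we match the string on one invariant set of positions, or \emph{window}, at a time, while $\Gamma$ shrinks.

\subsection{Choices Are Free for the Query (Details in Section~\ref{sec:model})}

Suppose an isomorphism test passes from $\Gamma$ to a subgroup of index $b$. Ordinarily, this multiplies its running time by $b$. With priors, we can instead store $b$ translates of every prior and let the query do nothing. Similarly, if the test individualizes a few points, the preprocessing tries all possibilities and the query tries just one. Once a window has been matched, the query applies a permutation that moves it to a fixed representative on that window. The alternatives then merge, so they do not multiply across different windows.

This leaves Luks's barrier case, in which $\Gamma$ acts on an auxiliary set $[m]$ as $\Sym(m)$ or $\Alt(m)$ for a large $m$. Here Babai~\cite{Babai16} computes a \emph{local certificate} for every tuple of $t=\Theta(\log N)$ points of $[m]$, and combines the results by $t$-dimensional Weisfeiler--Leman refinement. These steps are not choices, and they depend on the query string. There are about $m^t$ certificates, and each may make recursive calls that together cover the whole window. Even $m$ such certificates per level of recursion would be too many.

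\subsection{Short Certificates on a Random Line (Details in Section~\ref{sec:cert})}

Let $w$ be the size of the window. We abandon a certificate as soon as it would read more than $w/\sqrt m$ positions. Whether abandoned or not, it yields a canonical coloring of all positions. We fix $t-1$ entries of the test tuple at random and evaluate the certificate for each value of the remaining entry. We call this set of tuples a \emph{line}.

If the colorings along the line break the symmetry of $[m]$, we make progress. Otherwise, a counting argument shows that two typical tuples on the line color all but $O(w\log N/m)$ positions alike. Suppose this holds on almost all lines. By changing one entry at a time, we see that reordering a random test tuple changes only $O(wt\log N/m)$ colors. But a certificate only reads positions whose colors depend on the order of the tuple. So a random certificate was not abandoned after all, and it certifies actual automorphisms, which also give progress.

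The certificates contribute about $m\cdot T(w/\sqrt m)$ to the query time $T(w)$. This is compatible with a polynomial bound.

\subsection{Covers (Details in Section~\ref{sec:covers})}

The query must turn broken symmetry into a smaller group in polynomial time. We only ask for a \emph{cover}: a family of noticeably fewer than $m$ subsets of $[m]$, each noticeably smaller than $[m]$, whose union is $[m]$. Balanced colorings, block systems, and the stars of a Johnson graph all give covers. We find a cover by repeated halving and breadth-first search, and then simplify it until it can be canonized by sorting.

\section{Open Problems}\label{sec:open}

\paragraph{Fine-Grained Complexity.}
Our query exponent is far above $2$, so it does not improve the bounds of~\cite{priors} for problems such as Negative Triangle. Does quasipolynomial preprocessing allow query time $n^{2+o(1)}$ for all graph problems?

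\paragraph{Preprocessing Time and Randomness.}
We have not optimized the power of $\log n$ in the preprocessing bound. Can the bound be lowered to $k\cdot n^{O(\log n)}$? Can both phases be deterministic at once?

\section{Related Works}\label{sec:related}

\paragraph{Graph Isomorphism.}
String Isomorphism and the orbit-by-orbit chain rule are due to Luks~\cite{Luks}. Local certificates, affected points, and the Unaffected Stabilizer Theorem are due to Babai~\cite{Babai16}; see also~\cite{Helfgott}. Our certificates are his, with a size cutoff. Section~\ref{sec:covers} plays the role of his Design Lemma and Split-or-Johnson routine, and Lemma~\ref{lem:standard} borrows the idea of repeatedly shrinking the small side of a bipartite graph. Hajiaghayi and JafariRaviz~\cite{HJ} use test sets of constant size, but their certificates may still recurse on the whole domain. The new ingredients here are the cutoff, its justification through random lines, and the polynomial-time construction of covers.

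\paragraph{Treating the Two Inputs Differently.}
Enumerating all choices on one input and following a single choice on the other is familiar from generator enumeration~\cite{Miller}. It also underlies Rosenbaum's bidirectional collision detection~\cite{Rosenbaum}. It immediately gives the bounds of Theorem~\ref{thm:main} for objects such as quasigroups, where $O(\log n)$ choices determine a labeling. For general graphs, Rosenbaum used it to improve the constant in the exponent of the moderately exponential bound known at the time.

\paragraph{Nonuniform Complexity.}
The $\mathsf{coMA}$ lower bound of~\cite{priors} builds on work of Lozano and Tor\'an~\cite{LT}. Its protocol sends the whole data structure to the verifier. Our result does not yield such a protocol: a query reads only polynomially many cells, but which cells it reads depends on the query.

\section{Our Model of Computation}\label{sec:model}

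We use a random-access machine and implement dictionaries as tries. After duplicate inputs are removed, all addresses have polynomial length, so our bounds also hold with logarithmic cost.

\subsection{Preliminary: Strings and Groups}

Fix a set $\Omega$ of $N\ge2$ positions. \emph{Polynomial} means $N^{O(1)}$, and \emph{quasipolynomial} means $2^{(\log N)^{O(1)}}$. A \emph{string} is a map $x\colon\Omega\to[N]$. A permutation $g$ acts by $(gx)(g\omega)=x(\omega)$. Groups are given by generators. Orbits, point stabilizers, membership, and kernels and preimages under actions are computable in polynomial time. Coset representatives of a subgroup are computable in time polynomial in $N$ and the index~\cite{Seress}.

We use the following three results. The cited proofs depend on the classification of finite simple groups.

\begin{theorem}[Babai~\cite{Babai16}; see~\cite{Helfgott}]\label{thm:babai}
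Given $\Gamma\le\Sym(\Omega)$ and strings $x,y$, one can deterministically compute, in quasipolynomial time, the stabilizer of $x$ in $\Gamma$ and an element $g\in\Gamma$ with $gx=y$, if there is one.
\end{theorem}

This also applies to the restrictions of strings to an invariant set, by overwriting the other positions. It applies to polynomial-size set systems as well, by taking incidence matrices and allowing all permutations of the sets. We use Theorem~\ref{thm:babai} only during preprocessing.

A subgroup of $\Sym(t)$ is \emph{giant} if it contains $\Alt(t)$. Let $A$ be a permutation group and $\psi\colon A\to\Sym(t)$ a homomorphism with giant image. A point is \emph{affected} if the image of its stabilizer is not giant.

\begin{theorem}[Unaffected Stabilizer Theorem~\cite{Babai16}]\label{thm:unaffected}
If all orbits of $A$ have size at most $N$ and $t>\max\{8,2+\log_2N\}$, then the pointwise stabilizer of all unaffected points has giant image under $\psi$.
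\end{theorem}

\begin{theorem}[See~\cite{Cameron}]\label{thm:six}
Every finite $6$-transitive permutation group is giant.
\end{theorem}

The following parameters stay fixed throughout the recursion:
\[
\lambda=\lceil\log_2N\rceil,\quad t=\lambda+9,\quad \eta=\frac1{30t},\quad J=30t^2,\quad \Delta=J^2,\quad M=\frac{\Delta}{\eta}=27000\,t^5.
\]

\subsection{Our Approach: Matchers}

\begin{definition}
A \emph{task} $(\Gamma,W,L)$ consists of a group $\Gamma\le\Sym(\Omega)$, a $\Gamma$-invariant \emph{window} $W\subseteq\Omega$, and a nonempty list $L$ of strings. Write $x\sim y$ if $(gx)|_W=y|_W$ for some $g\in\Gamma$.

A \emph{matcher} for the task fixes one \emph{representative} in each class that meets $L$. Each representative has the form $gx$ with $g\in\Gamma$ and $x\in L$. Given a string $y$, the matcher returns a representative $r$ and an element $g\in\Gamma$ with $(gy)|_W=r|_W$, or $\bot$ if there is no such pair. It may use randomness but never errs. Building a matcher is deterministic and includes computing an answer for every entry of $L$.
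\end{definition}

Note that $r$ is determined by $y|_W$, although $g$ need not be. We combine matchers in two ways.

\paragraph{The Chain Rule.}
A task with an empty window is trivial. For any other task $(\Gamma,U,L)$, select an orbit $W\subseteq U$ and build a matcher for $(\Gamma,W,L)$. For each representative $r$, let $\Gamma_r$ be the stabilizer of $r|_W$. Let $L_r$ consist of the strings $gx$, where $x\in L$ has answer $(r,g)$. Continue with each task $(\Gamma_r,U\setminus W,L_r)$. Their representatives become the representatives of $(\Gamma,U,L)$.

A query $y$ obtains $(r,g)$ from the first matcher. It passes $gy$ to the task indexed by $r$, obtains $(r',g')$, and returns $(r',g'g)$. If either call returns $\bot$, so does the query. This is correct because the elements taking $y|_W$ to $r|_W$ form the coset $\Gamma_rg$, and because $r'|_W=r|_W$.

Thus every task reduces to tasks whose windows are orbits. Their lists have total length at most $N|L|$, and those visited by a single query have disjoint windows.

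\paragraph{Branching.}
Consider a task $(\Gamma,W,L)$ and tasks $(\Gamma_s,W,L_s)$ with $\Gamma_s\le\Gamma$, indexed by keys $s$ of polynomial length. Suppose each entry of $L_s$ is stored in the form $gx$, where $g\in\Gamma$ and $x$ is an entry of $L$, its \emph{origin}. Let $[\cdot]_s$ denote classes in the task $s$, and put
\[
\Ch(x)=\{(s,[x']_s)\mid x'\in L_s\text{ has origin }x\}.
\]
We call this a \emph{branching} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item If $x,x'\in L$ and $x\sim x'$, then $\Ch(x)=\Ch(x')$.
\item There is a \emph{selector} algorithm that, given $y$, returns either $\bot$ or a key $s$ and an element $g\in\Gamma$. If $y\sim x\in L$, it always returns a pair with $(s,[gy]_s)\in\Ch(x)$.
\end{enumerate}

\begin{lemma}\label{lem:branch}
Matchers for the tasks of a branching yield a matcher for $(\Gamma,W,L)$, with polynomial additional preprocessing time per list entry. A query runs the selector and calls at most one of these matchers.
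\end{lemma}

\begin{proof}
By (B2), each $\Ch(x)$ is nonempty. If $\Ch(x)$ and $\Ch(x')$ intersect, then $x\sim x'$, and the stored group elements give a permutation witnessing this. Name classes in the task $s$ by their representatives. By (B1), grouping the entries of $L$ by the least element of $\Ch(x)$ partitions $L$ into its $\sim$-classes. Choose an entry in each class as its representative.

For every key $s$ and representative $r$ of the task $s$, store the representative $\hat r\sim r$ and an $h\in\Gamma$ with $(hr)|_W=\hat r|_W$. A query $y$ obtains $(s,g)$ from the selector, obtains $(r,g')$ by passing $gy$ to the task $s$, and returns $(\hat r,hg'g)$. By (B2), neither call returns $\bot$ if $y$ is equivalent to an entry of $L$.
\end{proof}

The simplest branching is a \emph{subgroup step}. If $\Gamma=\bigcup_i\Gamma'g_i$, take the single task $(\Gamma',W,L')$ with $L'=(g_ix)_{i,\,x\in L}$. Then $\Ch(x)$ consists of all $\Gamma'$-classes inside the class of $x$, and the selector returns the identity. The list grows by the factor $|\Gamma:\Gamma'|$, while the query makes a single call.

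\section{Finding Covers (Elementary Arguments)}\label{sec:covers}

Let $V$ be a set of size $v$ with $10/\eta\le v\le N$. A subset of $V$ is \emph{small} if it has fewer than $\eta v$ points, \emph{large} if it has more than $(1-\eta)v$ points, and \emph{balanced} otherwise.

\begin{definition}
A \emph{cover} of $V$ is a set of at most $(1-\eta)v$ subsets of $V$, none of them large, whose union is $V$.
\end{definition}

For example, a balanced set and its complement form a cover.

A \emph{canonical procedure} is a polynomial-time procedure that may make $t^{O(1)}$ \emph{choices}, each from an explicitly computed set. Its steps must be invariant under renaming the points of $V$: a bijection taking one input to another takes runs to \emph{corresponding} runs, and outputs to outputs. Every run must produce a valid output. A query can therefore follow any one run, while the preprocessing can list all of the quasipolynomially many runs.

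Let $f$ map a finite set $Y$ to an ordered set. We define its \emph{exceptional set} $\ex(f)$ as follows. If some value is taken on more than half of $Y$, then $\ex(f)$ consists of the points with other values. Otherwise, $\ex(f)=\{p\mid f(p)\le a\}$ for the least $a$ for which this set has at least $|Y|/4$ points. In both cases,
\begin{equation}\label{eq:ex}
|\ex(f)|\le\tfrac34|Y|,\qquad\text{and if }|\ex(f)|<\tfrac14|Y|\text{ then $f$ is constant outside }\ex(f).
\end{equation}

\subsection{From Irregularity to a Cover}

A \emph{record system} on $V$ is a set $\cS$ of at most $N^2$ small subsets of $V$, together with a non-large set $X_S\subseteq V\setminus S$ for each $S\in\cS$. For $\cR\subseteq\cS$, write $X(\cR)=\bigcup_{S\in\cR}X_S$. The system is \emph{spread} if $X(\cS)$ is not small.

\begin{lemma}\label{lem:records}
Given a spread record system, a canonical procedure finds a cover of $V$ with at most $v/2+1$ members.
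\end{lemma}

\begin{proof}
Whenever a set examined below is balanced, we choose such a set and output it together with its complement. We may thus assume that every $X_S$ is small and that $X(\cS)$ is large.

\textbf{Halving:} We maintain $\cR\subseteq\cS$ with $X(\cR)$ large, starting from $\cR=\cS$. Let $Z$ be the set of points that lie in more than half of the members of $\cR$. For $u\in V$, let
\[
\cR_u=\{S\in\cR\mid u\in S\mathbin{\triangle}Z\}.
\]
Then $|\cR_u|\le|\cR|/2$. If some $X(\cR_u)$ is large, choose such a $u$, replace $\cR$ by $\cR_u$, and repeat. After at most $2\lambda$ rounds, $X(\cR)$ is large and every $X(\cR_u)$ is small. Since the members of $\cR$ are small, counting incidences gives $|Z|<2\eta v$.

\textbf{A sparse graph:} Draw an arc from $u$ to each point of $X(\cR_u)\setminus\{u\}$. All outdegrees are less than $\eta v$. Consider $p\in X(\cR)\setminus(Z\cup X_Z)$, where we put $X_Z=\emptyset$ if $Z\notin\cS$. Then $p\in X_S$ for some $S\in\cR$ with $S\ne Z$. Take $u\in S\mathbin{\triangle}Z$. As $p$ lies in neither $S$ nor $Z$, we have $u\ne p$, and there is an arc from $u$ to $p$. Hence fewer than $4\eta v$ points have no incoming arc.

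Fewer than $4\eta v$ points have indegree above $v/4$. Delete all arcs entering these points and forget directions. The resulting graph has maximum degree at most $v/4+\eta v$ and fewer than $8\eta v$ isolated vertices.

\textbf{The cover:} If no component is large, output the components with at least two vertices and the set of isolated vertices. Otherwise, choose a vertex of the large component, and let $B_i$ be the ball of radius $i$ around it. Unless some ball is balanced, there is an $i$ for which $B_i$ is small and $B_{i+1}$ is large. Output the closed neighborhoods of the vertices of $B_i$, together with $V\setminus B_{i+1}$. In both cases we obtain at most $v/2+1$ non-large sets with union $V$.
\end{proof}

\begin{lemma}\label{lem:hyper}
Let $\cH$ be a multiset of at most $N$ subsets of $V$. A canonical procedure does one of the following.
\begin{enumerate}[(a)]
\item Without making any choice, it finds a large set $C$ such that $\cH$ is invariant under $\Sym(C)$.
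\item It finds a cover of $V$ with at most $v/2+1$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
If a member of $\cH$ is balanced, choose one and output it with its complement. Otherwise, for $E\subseteq V$, let $\mu(E)$ be the pair of multiplicities of $E$ and $V\setminus E$ in $\cH$. Order pairs lexicographically. Define a record system by
\[
\cS=\{E\setminus\{u\}\mid E\text{ small},\ \mu(E)\ne(0,0),\ u\in E\},\qquad
X_S=\ex\bigl(p\mapsto\mu(S\cup\{p\})\bigr),
\]
where $p$ ranges over $V\setminus S$. If it is spread, apply Lemma~\ref{lem:records}.

Otherwise, $C=V\setminus X(\cS)$ is large. Let $p,q\in C$, and let $H\in\cH$ contain exactly one of them. Let $E$ be whichever of $H$ and $V\setminus H$ is small, and assume by symmetry that $p\in E$ and $q\notin E$. Then $S=E\setminus\{p\}$ belongs to $\cS$. Since $X_S$ is small and avoids $p$ and $q$, property~\eqref{eq:ex} gives $\mu(S\cup\{p\})=\mu(S\cup\{q\})$. So the transposition $(p\ q)$ takes $H$ to a set of the same multiplicity. It fixes all members containing both or neither of $p,q$, and hence preserves $\cH$.
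\end{proof}

\subsection{Putting a Cover in Standard Position}

The query will have to look its cover up in a dictionary. For this we need covers that are easy to canonize.

\begin{lemma}\label{lem:standard}
Let $M\le m\le N$. Given a cover of $[m]$, a canonical procedure finds a cover $\cG$ of $[m]$ with the following property. From the run, one can compute in polynomial time a permutation $\pi\in\Sym(m)$ such that the family $\cG^*=\pi\cG$ is identical for all corresponding runs.
\end{lemma}

\begin{proof}
Let $\cG$ be the current cover. If $|\cG|<10/\eta$, choose an ordering of $\cG$ and stop. Let $\pi$ sort the points of $[m]$ by their incidence vectors. Then $\pi\cG$ depends only on the multiset of these vectors, which is the same for corresponding runs.

Otherwise, apply Lemma~\ref{lem:hyper} with ground set $\cG$ to the multiset of the sets $\{D\in\cG\mid p\in D\}$, for $p\in[m]$. For $K\subseteq\cG$, we say that we \emph{restrict to $K$} if we replace $\cG$ by $K$ together with the set $[m]\setminus\bigcup K$, the latter being omitted if it is empty.

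\textbf{A cover $\cK$ of $\cG$ is found:} If $\bigcup K$ is large in $[m]$ for some $K\in\cK$, choose such a $K$ and restrict to it. Otherwise, replace $\cG$ by $\{\bigcup K\mid K\in\cK\}$. Then repeat.

\textbf{A large set $C\subseteq\cG$ is found:} If $\bigcup(\cG\setminus C)$ is large in $[m]$, restrict to $\cG\setminus C$ and repeat. Otherwise, restrict to $C$ and stop. This gives a cover, because $[m]\setminus\bigcup C\subseteq\bigcup(\cG\setminus C)$ is not large and the number of members does not increase. Order $C$ arbitrarily, and let $\pi$ sort the points by their incidence vectors with respect to $C$. By invariance under $\Sym(C)$, the multiset of these vectors does not depend on the ordering. It determines $\pi\cG$, as required.

Each time we repeat, the new family is a cover with at most $(1-\eta)|\cG|+1\le(1-\eta/2)|\cG|$ members. So there are $O(\lambda/\eta)$ rounds.
\end{proof}

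\section{Local Certificates on a Random Line (Advanced Arguments)}\label{sec:cert}

Throughout this section, $(\Gamma,W,L)$ is a task with $w=|W|\ge1$, and $\Gamma$ also acts as a giant on a set $[m]$, where $M\le m\le N$. We prove the following statement.

\begin{theorem}\label{thm:giant}
There is a branching into tasks $(\Gamma_s,W,L_s)$, in which every key $s$ is a $\Gamma_s$-invariant cover of $[m]$, with the following properties.
\begin{enumerate}[(a)]
\item Its construction uses matchers for auxiliary tasks with windows of size at most $w/\sqrt m$. The remaining construction time, and the total length of all auxiliary lists and all $L_s$, are at most $|L|$ times a quasipolynomial.
\item On every string, the selector performs at most $m/\eta$ \emph{evaluations} in expectation. Each evaluation calls auxiliary matchers on disjoint windows of total size at most $w/\sqrt m$. The remaining expected time is polynomial.
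\end{enumerate}
\end{theorem}

\subsection{The Certificate Tree}

We build a tree in which each node $\nu$ carries a group $A_\nu$, a set $U_\nu\subseteq W$, and a list $L_\nu$. Each $A_\nu$ stabilizes the subset $[t]$ of $[m]$, and ``affected'' refers to its action on $[t]$.

At the root, $A_\nu$ is the setwise stabilizer of $[t]$ in $\Gamma$, and $U_\nu=\emptyset$. For every $x\in L$ and every $t$-subset $T\subseteq[m]$, the root list contains one string $gx$ with $g\in\Gamma$ and $gT=[t]$. A node $\nu$ is processed as follows.
\begin{enumerate}
\item If $A_\nu$ does not act as a giant on $[t]$, then $\nu$ is an \emph{asymmetric} leaf. Otherwise, let $U^+$ be the set of points of $W$ affected under $A_\nu$.
\item If $|U^+|>w/\sqrt m$, then $\nu$ is an \emph{oversized} leaf.
\item If $U^+=U_\nu$, then $\nu$ is a \emph{closed} leaf.
\item Otherwise, build a matcher for the auxiliary task $(A_\nu,U^+\setminus U_\nu,L_\nu)$. Create a child for each representative $r$. Its group is the stabilizer in $A_\nu$ of $r|_{U^+\setminus U_\nu}$, and its set is $U^+$. Its list consists of the strings $ax$, where $x\in L_\nu$ has answer $(r,a)$.
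\end{enumerate}

The set of affected points is invariant under the group, and it can only grow when the group shrinks. By induction, $U_\nu$ is $A_\nu$-invariant, has size at most $w/\sqrt m$, and is contained in $U^+$. Moreover, all strings in $L_\nu$ have the same restriction to $U_\nu$, and $A_\nu$ preserves this restriction. The tree has depth at most $N$, and the lists at each depth have total length at most $m^t|L|$.

To \emph{evaluate} a string $z$ at a $t$-subset $T$, start at the root with any $g\in\Gamma$ such that $gT=[t]$. At an inner node, pass $gz$ to its matcher. If the answer is $\bot$, the evaluation \emph{fails}. If the answer is $(r,a)$, replace $g$ by $ag$ and move to the child for $r$. At every node $\nu$ reached, $gz$ agrees on $U_\nu$ with the strings of $L_\nu$.

\begin{lemma}\label{lem:equiv}
Whether the evaluation fails, and otherwise its final leaf $\nu$ and the coset $A_\nu g$, depend only on $z|_W$ and $T$. Replacing $(z,T)$ by $(hz,hT)$, for $h\in\Gamma$, preserves failure and the leaf, and changes the coset to $A_\nu gh^{-1}$. If $z\sim x\in L$, no evaluation of $z$ fails.
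\end{lemma}

\begin{proof}
At the root, the coset is $\{g\in\Gamma\mid gT=[t]\}$. At an inner node, the next coset consists of those $g'\in A_\nu g$ for which $g'z$ agrees with $r$ on $U^+\setminus U_\nu$. Here $r$ is the unique representative for which such a $g'$ exists, and the evaluation fails if there is none. The first two claims follow by induction. Evaluations of entries of $L$ succeed by construction, which gives the third.
\end{proof}

Call $T$ \emph{good} for $z$ if the evaluation ends at a closed leaf $\nu$ and no point of $[m]\setminus[t]$ is affected under $A_\nu$. This depends only on the leaf.

\begin{lemma}\label{lem:good}
If $T$ is good for $z$, then the stabilizer of $z|_W$ in $\Gamma$ induces on $[m]$ a group containing $\Alt(T)$, where $\Alt(T)$ fixes all points outside $T$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:unaffected} to the action of $A_\nu$ on the disjoint union $W\sqcup[m]$. The subgroup $B\le A_\nu$ that fixes all unaffected points acts as a giant on $[t]$. Since $T$ is good, $B$ fixes $W\setminus U_\nu$ and $[m]\setminus[t]$ pointwise. It also preserves $gz$ on $U_\nu$, and hence on all of $W$. So $g^{-1}Bg$ preserves $z|_W$ and induces all of $\Alt(T)$.
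\end{proof}

A \emph{test tuple} $T$ is an ordered tuple of $t$ distinct points of $[m]$. We evaluate it by evaluating its underlying set. If this ends at $\nu$ with the element $g$, we define the \emph{color} of $\omega\in W\sqcup[m]$ by
\[
\col(z,T,\omega)=\bigl(\nu,\ \text{the $A_\nu$-orbit of }(gT,g\omega)\bigr).
\]
We name orbits by their least elements and order colors lexicographically. Each leaf stores the names in a table with at most $2N\cdot t!$ entries. By Lemma~\ref{lem:equiv}, colors are well defined and satisfy
\begin{equation}\label{eq:col}
\col(hz,hT,h\omega)=\col(z,T,\omega)\qquad(h\in\Gamma).
\end{equation}

Let $\rho_0$ be the identity of $\Sym(t)$, let $\rho_1=(1\ 2)$, and let $\rho_2=(1\ 2\ \cdots\ t)$. Write $T\rho$ for the tuple $T$ reordered by $\rho$.

\begin{lemma}\label{lem:order}
If $\col(z,T\rho_i,\omega)$ is the same for $i=0,1,2$, then the leaf $\nu$ is not asymmetric, and $g\omega$ is unaffected under $A_\nu$.
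\end{lemma}

\begin{proof}
The stabilizer of $g\omega$ in $A_\nu$ contains elements taking $gT$ to $(gT)\rho_1$ and to $(gT)\rho_2$. Since $\rho_1$ and $\rho_2$ generate $\Sym(t)$, this stabilizer induces the full symmetric group on $[t]$.
\end{proof}

\subsection{Many Lines Are Useful}

Fix an arbitrary string $z$. A \emph{line} $\ell$ consists of a direction $j\in[t]$ and distinct \emph{base points} of $[m]$ assigned to the other $t-1$ coordinates. Let $V_\ell$ be the set of the remaining $v=m-t+1$ points. For $p\in V_\ell$, let $T_p$ be the test tuple obtained by placing $p$ in coordinate $j$.

Suppose the evaluations at all $T_p$ succeed. We then define two structures on $V_\ell$.
\begin{itemize}
\item The record system $\cS_\ell$ consists of the singletons $\{q\}\subseteq V_\ell$. The set $X_{\{q\}}$ is the exceptional set of $p\mapsto\col(z,T_p,q)$ on $V_\ell\setminus\{q\}$.
\item The multiset $\cH_\ell$ has one member $H_\omega$ for each $\omega\in W$, namely the exceptional set of $p\mapsto\col(z,T_p,\omega)$ on $V_\ell$.
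\end{itemize}
The line is \emph{quiet} if all its evaluations succeed, $\cS_\ell$ is not spread, and Lemma~\ref{lem:hyper} applied to $\cH_\ell$ gives a large set $C$ as in case~(a). In this case put $C_\ell=C\setminus X(\cS_\ell)$, so that $|C_\ell|\ge(1-2\eta)v\ge m/2$.

\begin{lemma}\label{lem:quiet}
Let $\ell$ be quiet, and let $p,p'\in C_\ell$.
\begin{enumerate}[(a)]
\item The tuples $T_p$ and $T_{p'}$ give the same color to every $q\in V_\ell\setminus\{p,p'\}$.
\item They give the same color to all but at most $4\lambda w/m$ points of $W$. In particular, their evaluations end at the same leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:ex}, because $X_{\{q\}}$ is small and avoids $p$ and $p'$.

For (b), let $c=|C|$ and $b=|H_\omega\cap C|$. The multiset $\cH_\ell$ contains all $\binom cb$ images of $H_\omega$ under $\Sym(C)$. Hence
\[
2^{\min\{b,c-b\}}\le\binom cb\le w\le N.
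\]
By~\eqref{eq:ex}, $c-b\ge(1/4-\eta)v>\lambda$, so $b\le\lambda$. It follows that $|H_\omega|\le\lambda+\eta v<v/4$. By~\eqref{eq:ex} again, the color of $\omega$ is the same for all tuples $T_u$ with $u\notin H_\omega$.

By symmetry, all points of $C$ lie in equally many of the sets $H_\omega$, and this number is at most $\lambda w/c\le2\lambda w/m$. So at most $4\lambda w/m$ of the sets contain $p$ or $p'$. The last claim holds because $4\lambda w/m<w$ and a color determines the leaf.
\end{proof}

A line is \emph{useful} if it is not quiet, or if it is quiet and the tuples $T_p$ with $p\in C_\ell$ are good.

\begin{lemma}\label{lem:useful}
For every string $z$, a uniformly random line is useful with probability at least $\eta$.
\end{lemma}

\begin{proof}
Suppose not. Choose disjoint test tuples $T$ and $T'$ uniformly at random. For each $i\in\{0,1,2\}$, walk from $T\rho_i$ to $T'$ in $t$ steps, replacing coordinate $j$ in step $j$. Every tuple on these three walks is a uniformly random test tuple. So step $j$ takes place on a uniformly random line $\ell$ of direction $j$. Given $\ell$, each of the two values of coordinate $j$ is uniformly distributed in $V_\ell$.

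The probability that some step takes place on a useful line is less than $3t\eta$. The probability that some step takes place on a quiet line $\ell$ but uses a value outside $C_\ell$ is at most $3t\cdot4\eta$. These two bounds add up to $15t\eta=1/2$.

If the evaluation at $T$ succeeds, let $\nu$ and $g$ be its result. If in addition $\nu$ is not asymmetric and $gq$ is affected for some $q\in[m]\setminus T$, let $q(T)$ be the least such $q$. The probability that $q(T)$ exists and occurs in $T'$ is at most $t/(m-t)<1/2$.

We can therefore fix $T$ and $T'$ for which none of these three events occurs. All $3t$ steps take place on quiet lines, and Lemma~\ref{lem:quiet} applies to each of them.

By part (b) of that lemma, the number of points of $W$ whose color changes in some step is at most
\[
3t\cdot\frac{4\lambda w}{m}\le\frac{w}{\sqrt m}<w,
\]
where we use $m\ge M\ge(12t\lambda)^2$. Every other point of $W$ has the same color under $T\rho_0$, $T\rho_1$, and $T\rho_2$, namely its color under $T'$. By Lemma~\ref{lem:order}, the leaf $\nu$ is not asymmetric, and at most $w/\sqrt m$ points of $W$ are affected. So $\nu$ is not oversized either, and hence it is closed.

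By part (a), a point $q\in[m]$ that occurs in neither $T$ nor $T'$ keeps its color in every step. By Lemma~\ref{lem:order}, $gq$ is unaffected. If $q(T)$ existed, it would be such a point, which is impossible. Hence $T$ is good. But then the line of the first step of the walk from $T$ is useful, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:giant}}

\textbf{Marks:} Let $\ell$ be a useful line for $z$ on which no evaluation fails. We derive from it pairs $(\cG,\cG^*)$, called \emph{marks} of $z$.
\begin{itemize}
\item If $\ell$ is not quiet, we obtain a cover of $V_\ell$ from Lemma~\ref{lem:records} when $\cS_\ell$ is spread, and from Lemma~\ref{lem:hyper} otherwise. It has at most $v/2+1$ members, so adding the set of base points gives a cover of $[m]$. Lemma~\ref{lem:standard} turns this into $(\cG,\cG^*)$. Every run gives a mark.
\item If $\ell$ is quiet, every $P\subseteq C_\ell$ of size $\lfloor m/2\rfloor$ gives a mark. Here $\cG=\{P,[m]\setminus P\}$, and $\cG^*$ consists of $\{1,\dots,\lfloor m/2\rfloor\}$ and its complement.
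\end{itemize}
In both cases, one mark and a permutation $\pi$ with $\pi\cG=\cG^*$ can be computed from the evaluations in polynomial time. The marks depend only on $z|_W$. By~\eqref{eq:col} and canonicity, the marks of $hz$ are exactly the pairs $(h\cG,\cG^*)$, where $(\cG,\cG^*)$ is a mark of $z$.

A quiet line has exponentially many marks, but they are all equivalent. Indeed, the groups $\Alt(T_p)$ for $p\in C_\ell$ share the $t-1$ base points, so they generate a group containing $\Alt(C_\ell)$. By Lemma~\ref{lem:good}, any choice of $P$ is taken to any other by an element of $\Gamma$ that preserves $z|_W$.

\textbf{Preprocessing:} Let $\tau=(1\ 2)\in\Sym(m)$. For each $x\in L$, list its marks, using only one set $P$ for each useful quiet line. The required evaluations are known from the construction of the tree. For every listed mark and every $s\in\{\cG^*,\tau\cG^*\}$, use Theorem~\ref{thm:babai} to find a $g\in\Gamma$ with $g\cG=s$. If there is one, add $gx$ to $L_s$. Keep the keys $s$ with nonempty lists, and let $\Gamma_s$ be the stabilizer of $s$ in $\Gamma$. There are at most $tm^{t-1}$ lines and quasipolynomially many runs per line, which proves (a).

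Two elements taking $\cG$ to $s$ differ by a left factor in $\Gamma_s$. Together with the equivalence of the sets $P$, this gives
\[
\Ch(x)=\bigl\{(s,[gx]_s)\ \big|\ (\cG,\cG^*)\text{ is any mark of }x,\ s\in\{\cG^*,\tau\cG^*\},\ g\in\Gamma,\ g\cG=s\bigr\}.
\]
The right-hand side depends only on $x|_W$ and is unchanged when $x$ is replaced by $hx$. This proves (B1).

\textbf{Query:} Given $y$, the selector samples lines and evaluates all their tuples until it finds a useful line. If an evaluation fails, it returns $\bot$. Otherwise, it computes a mark $(\cG,\cG^*)$ and a permutation $\pi$ with $\pi\cG=\cG^*$. One of $\pi$ and $\tau\pi$ is even, and is therefore induced by some $g\in\Gamma$, which can be found in polynomial time. The selector returns $(g\cG,g)$ if $g\cG$ is a key, and $\bot$ otherwise.

\textbf{Correctness:} Suppose $y|_W=(hx)|_W$ with $x\in L$ and $h\in\Gamma$. By Lemma~\ref{lem:equiv}, no evaluation fails. The pair $(h^{-1}\cG,\cG^*)$ is a mark of $x$, and $gh$ takes its cover to $s=g\cG\in\{\cG^*,\tau\cG^*\}$. Hence $s$ is a key, and $(s,[gy]_s)=(s,[ghx]_s)\in\Ch(x)$. This proves (B2).

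\textbf{Running time:} Whether a line is useful depends only on $y$ and the line, and not on the coins of the auxiliary matchers. By Lemma~\ref{lem:useful}, the expected number of sampled lines is at most $1/\eta$. Each line needs at most $m$ evaluations. The windows used by an evaluation are disjoint, and their union has size at most $w/\sqrt m$. This proves (b). \qed

\section{The Data Structure}\label{sec:rec}

\begin{theorem}[String Isomorphism with Preprocessing]\label{thm:string}
For every $\Gamma\le\Sym(\Omega)$ and every nonempty list $L$ of strings, a matcher for $(\Gamma,\Omega,L)$ can be built in time $|L|\cdot2^{(\log N)^{O(1)}}$. Its expected query time is $N^{O(1)}$ on every string.
\end{theorem}

By the chain rule, it suffices to treat tasks whose window $W$ is an orbit. If $|W|=1$, the matcher is a dictionary of letters. For larger orbits, we measure progress as follows.

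\subsection{Frames}

A \emph{frame} of a $\Gamma$-orbit $W$ is a family $\cF=\{gF\mid g\in\Gamma\}$, where $F\subseteq W$ and $1\le|F|\le|W|/2$. Its members have union $W$, and $\Gamma$ permutes them transitively. The \emph{default frame} consists of the singletons. Any nonempty proper subset of $W$ with $b$ images under $\Gamma$ gives a frame of size $b$, after taking complements if necessary.

\begin{lemma}\label{lem:progress}
Let $\cF$ be a frame of size $m\ge M$ of the $\Gamma$-orbit $W$. Suppose $\Gamma'\le\Gamma$ preserves a cover $\cG$ of $\cF$. Then we can compute $\Gamma''\le\Gamma'$ of index at most $m$ and, if $\Gamma''$ has an orbit $W'\subseteq W$ with $|W'|>(1-\eta)|W|$, a frame of this orbit of size at most $(1-\eta)m$.
\end{lemma}

\begin{proof}
Suppose first that $|\bigcup D|>(1-\eta)|W|$ for some $D\in\cG$. Let $\Gamma''$ be the stabilizer of $D$ in $\Gamma'$. An orbit $W'$ as in the statement meets $\bigcup D$, so it meets some $F\in D$. Since $|F|\le|W|/2$, the set $F\cap W'$ is a proper subset of $W'$. It has at most $|D|\le(1-\eta)m$ images under $\Gamma''$.

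Otherwise, let $\Gamma''=\Gamma'$. The orbit $W'$ meets $\bigcup D$ for some $D\in\cG$, and is too big to be contained in it. The set $W'\cap\bigcup D$ has at most $|\cG|\le(1-\eta)m$ images.
\end{proof}

\begin{lemma}\label{lem:nongiant}
Suppose $\Gamma$ acts transitively but not as a giant on $[m]$, where $M\le m\le N$. In quasipolynomial time, we can compute a cover of $[m]$ and its stabilizer in $\Gamma$ such that this stabilizer has quasipolynomial index.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:six}, the action is $d$-transitive but not $(d+1)$-transitive for some $1\le d\le5$. Let $\Gamma_1$ be the pointwise stabilizer of $d-1$ points, and let $V$ be the set of the other points. Then $\Gamma_1$ is transitive on $V$ and has at least two orbits on ordered pairs of distinct points of $V$.

Take a smallest such orbit, and let $X_{\{u\}}$ be the out-neighborhood of $u$ in it. These sets have size less than $|V|/2$ and have union $V$. So they form a spread, $\Gamma_1$-invariant record system. Apply Lemma~\ref{lem:records}, and add $[m]\setminus V$ to the resulting cover. The group $\Gamma_1$ permutes the outputs of the quasipolynomially many runs, and $|\Gamma:\Gamma_1|\le m^4$. This bounds the index of the stabilizer, which we compute by Theorem~\ref{thm:babai}.
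\end{proof}

\subsection{Proof of Theorem~\ref{thm:string}}

An \emph{orbit task} is a task whose window is an orbit, of size $w$, together with a frame, of size $m$. We put $m=1$ if $w=1$. Orbit tasks created by the chain rule receive the default frame unless we say otherwise. All frames will have size at most $N$.

\textbf{Construction:} Consider an orbit task $(\Gamma,W,L)$ with $w\ge2$, and identify its frame with $[m]$.
\begin{enumerate}
\item If $m<M$, take a subgroup step to the kernel of the action on the frame. Its index is at most $M!$, which is quasipolynomial. Each of its orbits in $W$ lies inside a member of the frame, and so has size at most $w/2$. Apply the chain rule.
\item If $m\ge M$ and the action on the frame is not giant, take a subgroup step to the stabilizer from Lemma~\ref{lem:nongiant}.
\item If $m\ge M$ and the action is giant, use the branching of Theorem~\ref{thm:giant}. Build its auxiliary matchers by the chain rule.
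\end{enumerate}
In cases 2 and 3, the group of each resulting task preserves a cover of the frame. Take a further subgroup step to the group $\Gamma''$ of Lemma~\ref{lem:progress}, and apply the chain rule. If $\Gamma''$ has an orbit in $W$ of size more than $(1-\eta)w$, process that orbit first, with the frame given by the lemma.

All orbit tasks created in this way are the \emph{children} of the present one, and are treated recursively. Correctness follows from the chain rule and Lemma~\ref{lem:branch}.

\textbf{Depth:} The parameters $w',m'$ of a child satisfy either $w'\le(1-\eta)w$, or both $w'\le w$ and $m'\le(1-\eta)m$. Put $\beta=1/(1-\eta)$, and define the \emph{rank} of an orbit task as
\[
J\lfloor\log_\beta w\rfloor+\lfloor\log_\beta m\rfloor.
\]
We have $\log_\beta N\le\lambda/\eta<J$. So every child has smaller rank than its parent, and all ranks lie between $0$ and $\Delta-1$. Rank $0$ occurs only for $w=1$.

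\textbf{Preprocessing time:} There is a quasipolynomial bound $Q$ with the following two properties. An orbit task with list $L$ takes time at most $Q|L|$ outside its children, and the lists of its children have total length at most $Q|L|$. Here each table and each use of Theorem~\ref{thm:babai} is charged to an entry of the associated nonempty list. Summing over the at most $\Delta$ levels gives
\[
|L|\cdot Q^{O(\Delta)}=|L|\cdot2^{(\log N)^{O(1)}}.
\]

\textbf{Query time:} Let $R=N^{O(1)}$ bound the expected time that a query spends at an orbit task outside its calls to children. Define $a_0=1$ and $a_r=1+(1+1/\Delta)a_{r-1}$. We claim that, on every string, an orbit task of rank at most $r$ is answered in expected time at most $a_rRw^4$.

This is clear for $r=0$. For $r>0$, a query follows a single branch. The children called by the final chain rule therefore have disjoint windows inside $W$. By induction, they cost at most $a_{r-1}Rw^4$ in total.

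In case 3 we must also pay for the selector. The children called by one evaluation have disjoint windows of total size at most $w/\sqrt m$. The inductive bound holds for every input, so it also holds conditionally on all earlier coin tosses. By Theorem~\ref{thm:giant}(b), all evaluations together have expected cost at most
\[
\frac m\eta\cdot a_{r-1}R\Bigl(\frac w{\sqrt m}\Bigr)^4=\frac{a_{r-1}Rw^4}{\eta m}\le\frac{a_{r-1}Rw^4}{\Delta}.
\]
Adding the local cost $R$ proves the claim.

Finally, $a_r\le(r+1)(1+1/\Delta)^r\le e\Delta$ for $r<\Delta$. The orbit tasks called by the initial chain rule have disjoint windows, so the expected query time is $O(\Delta RN^4)=N^{O(1)}$. \qed

\section{Conclusion}\label{sec:conclusion}

It remains to translate Theorem~\ref{thm:string} back to graphs.

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $n\ge2$. Let $\Omega=[n]^2$, and let $\Gamma$ be $\Sym(n)$ acting on ordered pairs. Encode a graph by writing its vertex attributes on the diagonal, and its edge attributes or a special non-edge symbol elsewhere. Sort the distinct symbols that occur, and replace each by its rank. Two graphs are isomorphic exactly when their sorted symbol lists are equal and their strings of ranks lie in the same $\Gamma$-orbit.

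Group the priors by their symbol lists, and apply Theorem~\ref{thm:string} to each group. Each representative is a known relabeling of a prior. A query looks up its symbol list and calls the corresponding matcher. Composing the returned permutation with the inverse of this relabeling gives the required isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If Theorem~\ref{thm:main} finds an isomorphism from $H$ to $G_i$, return the answer stored with $G_i$, renaming vertices where necessary. Otherwise, $H$ is isomorphic to no prior, and we may decline.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
For (a), stop the query algorithm after twice its expected time bound. It then finishes with probability at least $1/2$. During preprocessing, store $\lceil\log_2(k\cdot n!)\rceil+n$ independent random tapes. This number is polynomial in $n$ once duplicate priors are removed. A query tries all tapes, and reports non-isomorphism if no run finishes. It can only err on one of the at most $k\cdot n!$ relabeled priors, so a union bound gives the claim.

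For (b), preprocess all graphs obtained from a prior by at most $d$ edge insertions and deletions. There are at most $k(n^2+1)^d$ of them. Building the matchers also partitions these graphs into isomorphism classes. For each class, store a member obtained with the fewest edits, together with its prior, its edits, and its isomorphism to the representative. A query finds its class, if there is one, and returns these data.
\end{proof}

\end{document}
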